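# A short proof of large-data global regularity and relaxation for the Navier–Stokes–Korteweg system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Meng proved that the periodic Navier–Stokes–Korteweg system with viscosity $\nu\rho^\alpha$ and matching capillarity has global strong solutions for large data in two and three dimensions. They also proved that the density is uniformly bounded above and below, and that the solution tends to equilibrium. We give a short, self-contained proof. We estimate the effective velocity and the density gradient together in $L^p(\rho\,dx)$, at the single exponent $p=1/(1-\alpha)$. At this exponent the estimate bounds $\nabla\log\rho$ in $L^p$, so Morrey's inequality gives both density bounds at once. The proof needs no Moser or De Giorgi iteration, no bootstrap on exponents and no splitting of the time axis. It covers a larger parameter range and gives exponential convergence.

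## 1. Introduction

On $\mathbb T^N=\mathbb R^N/\mathbb Z^N$, $N\in\{2,3\}$, consider

$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla P
=\nu\operatorname{div}\big(\rho^\alpha(\nabla u+\nabla u^{\top})\big)+2\nu(\alpha-1)\nabla(\rho^\alpha\operatorname{div}u)+\operatorname{div}\mathbb K .
\end{aligned}\tag{1}
$$

Here $P=\rho^\gamma$, $\nu\ge\varepsilon>0$, and

$$
\mathbb K=\Big(\rho\kappa\Delta\rho+\frac{\kappa+\rho\kappa'}2|\nabla\rho|^2\Big)I-\kappa\,\nabla\rho\otimes\nabla\rho,
\qquad \kappa(\rho)=\varepsilon^2\alpha^2\rho^{2\alpha-3}.
$$

The initial data satisfy

$$
\rho_0\in H^3,\qquad \min\rho_0>0,\qquad u_0\in H^2. \tag{2}
$$

A *strong solution* on $[0,T]$ is a solution with $\rho>0$ and

$$
\begin{aligned}
&\rho\in C([0,T];H^3)\cap L^2(0,T;H^4), &&\rho_t\in C([0,T];H^1)\cap L^2(0,T;H^2),\\
&u\in C([0,T];H^2)\cap L^2(0,T;H^3), &&u_t\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1).
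\end{aligned}
$$

We write $\bar\rho=\int\rho_0$, $\bar u=\bar\rho^{-1}\int\rho_0u_0$, and

$$
\theta=1-\alpha,\qquad \beta=\sqrt{1-\varepsilon^2/\nu^2},\qquad \omega=(1-\beta)(1-N\theta),
$$

$$
\sigma=\big(\beta^2+2\beta(1-\beta)\theta+N(1-\beta)^2\theta^2\big)^{1/2}.
$$

### Known results

Global strong solutions with large data were obtained by Huang, Meng and Zhang [HMZ] for $\alpha=1$, $\beta=0$, and by Gu, Huang, Meng and Zhou [GHMZ] for a range of $\alpha<1$. To my knowledge, the best result for $\alpha<1$ is the following.

**Theorem A** (Huang–Meng [HM, Theorem 1.1]). *Let $\beta_N^+(\alpha)\in(0,1)$ be the root $\beta$ of*

$$
\frac{2\alpha}{\theta}=\frac{4(1-\beta)(1-N\theta)}{(\beta+\sqrt N\theta(1-\beta))^2}. \tag{3}
$$

*Assume $0\le\beta<\beta_N^+(\alpha)$ and one of the following:*

- *$N=2$, $\frac{\sqrt5-1}2<\alpha<1$, $\gamma\ge1$;*
- *$N=3$, $\frac{9\sqrt3-4\sqrt2}{9\sqrt3-2\sqrt2}<\alpha<1$, $1\le\gamma<\frac{111\alpha^2-122\alpha+33}{21\alpha-13}$.*

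*Then (1)–(2) has a unique global strong solution. It satisfies $C^{-1}\le\rho\le C$ for all time, and $\|\rho-\bar\rho\|_{H^3}+\|\nabla u\|_{H^1}\to0$ as $t\to\infty$.*

For $\alpha=1$, $\beta=0$, [HM, Theorem 1.2] gives global existence and a uniform upper bound for $\rho$, assuming $\gamma<11/4$ if $N=3$. Two later papers also treat $\alpha=1$, $\beta=0$. Li, Lü and Zhou [LLZ] reach $\gamma<3$ in bounded domains. Huang and Zhou [HZ] prove two-sided uniform density bounds and exponential convergence on $\mathbb T^3$ for the Poisson-coupled system with $\gamma\le3$. I know of no proof of Theorem A other than the one in [HM].

### The result

**Theorem 1.** *Let $\gamma\ge1$, with $\gamma\le6\alpha-3$ if $N=3$. Assume either*

$$
1-\tfrac1N<\alpha<1\quad\text{and}\quad(2\alpha-1)\sigma^2<4\theta\omega, \tag{4}
$$

*or $\alpha=1$ and $\beta=0$. Then (1)–(2) has a unique global strong solution, and for all $t\ge0$,*

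$$
C^{-1}\le\rho(\cdot,t)\le C,\qquad \|\rho(t)-\bar\rho\|_{H^3}+\|u(t)-\bar u\|_{H^2}\le Ce^{-t/C}. \tag{5}
$$

*The constant $C$ depends only on $N,\alpha,\gamma,\nu,\varepsilon$ and an upper bound for $\|\rho_0\|_{H^3}+\|u_0\|_{H^2}+\|1/\rho_0\|_\infty$.*

**Theorem 1 contains Theorem A.** Both lower bounds for $\alpha$ in Theorem A exceed $1-1/N$. The right side of (3) is strictly decreasing in $\beta\in[0,1]$, so $\beta<\beta_N^+(\alpha)$ means

$$2\alpha\big(\beta+\sqrt N\theta(1-\beta)\big)^2<4\theta\omega .$$

This implies (4), because $\sigma\le\beta+\sqrt N\theta(1-\beta)$. Finally, for $\alpha>2/3$,

$$
6\alpha-3-\frac{111\alpha^2-122\alpha+33}{21\alpha-13}=\frac{(3\alpha-2)(5\alpha-3)}{21\alpha-13}>0 .
$$

Theorem 1 also contains [HM, Theorem 1.2], since $11/4<3$.

### What is new

The main contribution is the proof. Let

$$
w=\alpha\rho^{\alpha-2}\nabla\rho,\qquad v=u+cw,\qquad c=\nu(1+\beta).
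$$

In [GHMZ, HM], one estimates moments of the effective velocity $v$ and then studies the fast diffusion equation for $\rho$ with drift $v$. We estimate one moment of the pair $U=(v,\delta w)$, with $\delta>0$ small. The pressure is then a term of order zero in $U$. Moreover,

$$
\rho|w|^p=\alpha^p\,|\nabla\log\rho|^p\qquad\text{when }p=\frac1{1-\alpha}, \tag{6}
$$

and $p>N$ is exactly the condition $\alpha>1-1/N$. The steps of the earlier proof are replaced as follows.

| In [HM], using [GHMZ] | Here |
|---|---|
| An alternating bootstrap for $\rho$ and $v$ up to $v\in L^3$, a second bootstrap through the exponents $6\cdot3^k$, and a time discretization at each level | One inequality $X'\le CD(1+X)$ with $\int_0^\infty D\,dt<\infty$ |
| Two Nash–Moser iterations for the density bounds | Identity (6) and Morrey's inequality |
| Three higher-order energy estimates and four decay arguments | One estimate for $\Delta U$ in $L^2$ |

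For $\alpha<1$, the exponential rate and the larger parameter range also appear to be new. For example, when $\beta=0$, condition (4) allows every $\alpha\in(\frac12,1)$ if $N=2$, and every $\alpha\in(\frac{\sqrt{129}-3}{12},1)$ if $N=3$. For $\nu=\varepsilon$ this settles the range $\frac12<\alpha\le\frac{\sqrt5-1}2$ left open in [GHMZ, Remark 1.4]. For $\alpha=1$, in view of [HZ], I claim only a short proof.

### Ideas taken from earlier work

The effective velocity goes back to Bresch–Desjardins [BD] and Jüngel [J], and the equation for $v$ below is the one in [GHMZ]. Treating $w$ as an additional unknown, and the resulting $L^2$ energy, follow [BDZ, BGL].

Lemma 3 is a $p$-ellipticity inequality of the kind studied in [CM, DLP]. A version for $v$ alone is in [GHMZ]. Inequality (13) is a known type of estimate; see [J, GHMZ]. The fact that small dissipation forces $\rho$ to be near $\bar\rho$ is used in [HM].

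For $\alpha=1$, the time integrability of $\|\rho\|_\infty^2$ is used in [LLZ, HZ]. The $\sqrt r$ growth of the $r$-th moment norms of $v$ is used in [HMZ].

No result of these papers is assumed below.

### Conventions and standard tools

We write $\|\cdot\|_r$ for the $L^r(\mathbb T^N)$ norm, $(\nabla u)_{ij}=\partial_ju_i$, $(\operatorname{div}G)_i=\sum_j\partial_jG_{ij}$, and $\dot f=f_t+u\cdot\nabla f$. The continuity equation gives $\frac d{dt}\int\rho f=\int\rho\dot f$.

Besides the Sobolev and Poincaré inequalities, we use three textbook facts.

- **Morrey.** If $r>N$, then $|f(x)-f(y)|\le C_r|x-y|^{1-N/r}\|\nabla f\|_r$.
- **Gagliardo–Nirenberg.** If $1\le q<\infty$ and $m=q(4-N)/N$, then $\|f\|_\infty^{4+m}\le C_q\|f\|_q^m\big(\|\nabla f\|_4^4+\|f\|_q^4\big)$.
- **Rellich–Ehrling.** If $2\le s<\infty$ and $\frac1s>\frac12-\frac1N$, then $\|f\|_{W^{2,s}}\le\tau\|\nabla\Delta f\|_2+C_{s,\tau}\|f\|_2$ for every $\tau>0$.

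There is a unique local strong solution, and it continues as long as $\|\rho\|_{H^3}+\|u\|_{H^2}+\|1/\rho\|_\infty$ stays bounded. The routine proof is in the Appendix. It therefore suffices to prove (5) on the maximal interval of existence $[0,T^*)$. Constants $C$ have the dependence stated in Theorem 1. In particular, they do not depend on $t$ or $T^*$.

Mass and momentum are conserved. Replacing $(\rho,u)(x,t)$ by $(\rho,u-\bar u)(x+t\bar u,t)$, we may assume $\bar u=0$. Thus $\int\rho=\bar\rho$ and $\int\rho u=0$ for all $t$. At each time, $\rho$ takes the value $\bar\rho$ somewhere.

## 2. One system for the velocity and the density gradient

For $N\times N$ matrices $G$ and $b\in\mathbb R$, put

$$
LG=G^\top-\theta(\operatorname{tr}G)I,\qquad
S_bG=G-G^\top+(1-b)LG=G-bG^\top-(1-b)\theta(\operatorname{tr}G)I .
$$

For a $2N\times N$ matrix $G$ with upper block $G_1$ and lower block $G_2$, put

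$$
A_\delta G=\big(\nu S_\beta G_1,\ \nu S_{-\beta}G_2-\delta LG_1\big).
$$

**Lemma 2.** *For every $\delta>0$, the $\mathbb R^{2N}$-valued function $U=(v,\delta w)$ satisfies*

$$
\rho\dot U=\operatorname{div}(\rho^\alpha A_\delta\nabla U)-(\nabla P,0),\qquad \nabla P=\frac\gamma\alpha\,\rho^{\gamma-\alpha}\,\rho w. \tag{7}
$$

*Proof.* The formula for $\nabla P$ follows from the definition of $w$. Note that $\rho w=\nabla\rho^\alpha$. Also, $w$ is the gradient of a function of $\rho$, so $\nabla w$ is symmetric.

The continuity equation gives $(\rho^\alpha)_t+\operatorname{div}(\rho^\alpha u)=\theta\rho^\alpha\operatorname{div}u$. Taking the gradient, we get

$$
\rho\dot w=-\operatorname{div}(\rho^\alpha L\nabla u). \tag{8}
$$

With $z=\rho^\alpha w$ we have $\nabla z=\rho^\alpha\nabla w+\rho w\otimes w$. Therefore

$$
\varepsilon^{-2}\mathbb K=(\alpha\rho^\alpha\operatorname{div}w+\rho|w|^2)I-\rho w\otimes w
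=\rho^\alpha L\nabla w+\big[(\operatorname{div}z)I-\nabla z^\top\big].
$$

The bracket is divergence free, so the momentum equation reads

$$
\rho\dot u+\nabla P=\operatorname{div}\Big(\rho^\alpha\big[\nu(\nabla u-\nabla u^\top)+2\nu L\nabla u+\varepsilon^2L\nabla w\big]\Big).
$$

Add $c$ times (8). Since $2\nu-c=\nu(1-\beta)$ and $\varepsilon^2=c\nu(1-\beta)$, we obtain

$$
\rho\dot v+\nabla P=\nu\operatorname{div}(\rho^\alpha S_\beta\nabla v). \tag{9}
$$

This is the first block of (7). The second block is $\delta$ times (8), because

$$-L\nabla u=cL\nabla w-L\nabla v=\nu S_{-\beta}\nabla w-L\nabla v. \qquad\blacksquare$$

Fix

$$
p=1/\theta\ \text{ if }\alpha<1,\qquad p=4\ \text{ if }\alpha=1 .
$$

In both cases,

$$
p>N\qquad\text{and}\qquad(p-2)\sigma^2<4\omega. \tag{10}
$$

For $\alpha<1$ this is (4). For $\alpha=1$, $\beta=0$ we have $\sigma=0$ and $\omega=1$.

**Lemma 3.** *There are $\delta,k>0$, depending only on the parameters, with the following property. If $G\in\mathbb R^{2N\times N}$, $e\in\mathbb R^{2N}$ is a unit vector and $\Gamma=(e\otimes e)G$, then*

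$$
A_\delta G:G\ge k|G|^2,\qquad A_\delta G:\big(G+(p-2)\Gamma\big)\ge k|G|^2 .
$$

*Proof.* Passing from $A_0$ to $A_\delta$ changes the left sides by at most $C\delta|G|^2$. So it suffices to prove the inequalities for $S=\nu^{-1}A_0=\operatorname{diag}(S_\beta,S_{-\beta})$.

The operator $S_b$ is symmetric. Its eigenvalue is $1+b$ on antisymmetric matrices, $1-b$ on trace-free symmetric matrices, and $(1-b)(1-N\theta)$ on multiples of $I$. Hence $SG:G\ge\omega|G|^2$.

Each block $\Gamma_i$ has rank at most one, so $|\operatorname{tr}\Gamma_i|\le|\Gamma_i|$. Moreover,

$$
|S_b\Gamma_i-\Gamma_i|^2=b^2|\Gamma_i|^2+h_b(\operatorname{tr}\Gamma_i)^2,\qquad h_b=2b(1-b)\theta+N(1-b)^2\theta^2 .
$$

We have $h_\beta\ge0$, $h_\beta-h_{-\beta}=4\beta\theta(1-N\theta)\ge0$, and $\beta^2+h_\beta=\sigma^2$. Hence $|S\Gamma-\Gamma|\le\sigma|\Gamma|$. Since $G:\Gamma=|\Gamma|^2$,

$$
SG:\Gamma=G:S\Gamma\ge|\Gamma|^2-\sigma|G||\Gamma|\ge-\tfrac14\sigma^2|G|^2 .
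$$

Thus $SG:(G+(p-2)\Gamma)\ge\big(\omega-\frac14(p-2)\sigma^2\big)|G|^2$, and the constant is positive by (10). ∎

We fix these $\delta$ and $k$, and write $A=A_\delta$ and $U=(v,\delta w)$. Each of $u,v,w$ is a fixed linear function of $U$. For $T<T^*$,

$$U\in C([0,T];H^2)\cap L^2(0,T;H^3)\cap H^1(0,T;H^1).$$

This regularity justifies the computations below for almost every $t$.

## 3. Energy and dissipation

Define $\Pi\ge0$ by $\Pi''(s)=\gamma s^{\gamma-2}$ and $\Pi(\bar\rho)=\Pi'(\bar\rho)=0$. Then $\frac d{dt}\int\Pi(\rho)=\int u\cdot\nabla P$. Put

$$
E=\int\Big(\tfrac12\rho|U|^2+\Pi(\rho)\Big),\qquad D=\int\rho^\alpha|\nabla U|^2 .
$$

Multiply (7) by $U$ and integrate. Lemma 3 gives

$$
E'+kD\le-c\int w\cdot\nabla P\le0,\qquad\text{so}\qquad E\le C,\quad \int_0^{T^*}D\,dt\le C. \tag{11}
$$

In particular, $\int\rho|w|^2\le C$. Together with conservation of mass, this bounds $\rho^{\alpha-1/2}$ in $H^1$. By Sobolev's inequality,

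$$
\|\rho\|_q\le C,\qquad\text{where } q=\gamma\ \text{ if }N=2,\quad q=6\alpha-3\ \text{ if }N=3. \tag{12}
$$

The next lemma concerns a fixed time. It is the only place where the upper bound on $\gamma$ is used.

**Lemma 4.** *There are constants $C,\eta>0$ such that:*

*(a) $\|\rho\|_\infty^{\gamma-\alpha}\le C(1+D)$;*

*(b) if $D\le\eta$, then $|\rho-\bar\rho|\le\bar\rho/2$ and $\|P-\bar\rho^\gamma\|_\infty\le CD^{1/2}$.*

*Proof.* Let $J=\int\rho^{2-\alpha}|w|^4$. Since $\rho^{2-\alpha}w=\alpha\nabla\rho$,

$$
J=-\alpha\int\rho\operatorname{div}(|w|^2w)\le C\int\rho|w|^2|\nabla w|\le CJ^{1/2}D^{1/2}.
$$

Hence

$$
\alpha^4\int\rho^{3\alpha-6}|\nabla\rho|^4=J\le CD. \tag{13}
$$

Let $M=\|\rho\|_\infty\ge\bar\rho$. By (13), $\|\nabla\rho\|_4^4\le CM^{6-3\alpha}D$. The Gagliardo–Nirenberg inequality and (12) give $M^{4+m}\le C(1+M^{6-3\alpha}D)$, with $m=q(4-N)/N$. Dividing by $M^{6-3\alpha}$, we get

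$$
M^{3\alpha-2+m}\le C(1+D). \tag{14}
$$

The exponent is $\gamma+3\alpha-2$ if $N=2$, and $5\alpha-3$ if $N=3$. In both cases it is positive and at least $\gamma-\alpha$. This proves (a).

If $D\le1$, then $M\le C$ by (14). Morrey's inequality then gives $\|\rho-\bar\rho\|_\infty^4\le C\|\nabla\rho\|_4^4\le CD$. So $|\rho-\bar\rho|\le\bar\rho/2$ when $D\le\eta$ and $\eta$ is small. In that case, since the gradient $w$ has mean zero,

$$
\|P-\bar\rho^\gamma\|_\infty\le C\|\nabla\rho\|_4\le C\|w\|_4\le C\|\nabla w\|_2\le CD^{1/2}. \qquad\blacksquare
$$

## 4. The density bounds

**Proposition 5.** *The moment $X=\int\rho|U|^p$ satisfies $X\le C$ on $[0,T^*)$.*

*Proof.* Put $G=\nabla U$ and, where $U\neq0$, $e=U/|U|$. Then

$$\nabla(|U|^{p-2}U)=|U|^{p-2}\big(G+(p-2)\Gamma\big),$$

and this gradient vanishes where $U=0$. Multiply (7) by $|U|^{p-2}U$ and integrate. By Lemma 3,

$$
\frac1pX'+k\int\rho^\alpha|U|^{p-2}|\nabla U|^2\le R:=-\int|U|^{p-2}\,v\cdot\nabla P .
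$$

If $D(t)>\eta$, the formula for $\nabla P$ in (7) and Lemma 4(a) give

$$
R\le C\|\rho\|_\infty^{\gamma-\alpha}X\le C(1+D)X\le CDX .
$$

If $D(t)\le\eta$, we integrate by parts and use both conclusions of Lemma 4(b):

$$
\begin{aligned}
R=\int(P-\bar\rho^\gamma)\operatorname{div}(|U|^{p-2}v)
&\le CD^{1/2}\int|U|^{p-2}|\nabla U|\\
&\le k\int\rho^\alpha|U|^{p-2}|\nabla U|^2+CD\int\rho|U|^{p-2}.
\end{aligned}
$$

Since $\int\rho|U|^{p-2}\le\bar\rho+X$, in both cases

$$
X'\le CD\,(1+X).
$$

Grönwall's inequality and (11) finish the proof. ∎

Now let $\alpha<1$. By (6), Proposition 5 gives $\|\nabla\log\rho\|_p\le C$. Since $p>N$ and $\rho$ takes the value $\bar\rho$, Morrey's inequality gives $\|\log(\rho/\bar\rho)\|_\infty\le C$. Therefore

$$
C^{-1}\le\rho\le C,\qquad\|U\|_p\le C\qquad\text{on }[0,T^*). \tag{15}
$$

## 5. Regularity and exponential decay

We show that (15) implies (5). This section applies also when $\alpha=1$.

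**Decay of the energy.** We have $\int\rho u=0$ and $\int\rho w=\int\nabla\rho^\alpha=0$, so $\int\rho U=0$. By (15) and Poincaré's inequality,

$$
\int\rho|U|^2\le\int\rho\,\Big|U-\int U\Big|^2\le CD,\qquad
\int\Pi(\rho)\le C\|\rho-\bar\rho\|_2^2\le C\|w\|_2^2\le CD .
$$

Thus $E\le CD$, and (11) yields

$$
\|U\|_2^2\le CE\le Ce^{-t/C}. \tag{16}
$$

**The $H^2$ estimate.** Let $a=\rho^{-\theta}$. Dividing (7) by $\rho$ gives

$$
U_t=\operatorname{div}(aA\nabla U)+F,\qquad
F=\frac1\alpha(A\nabla U)w-(\nabla U)u-\frac\gamma\alpha\rho^{\gamma-\alpha}(w,0).
$$

Consequently,

$$
\frac12\frac d{dt}\|\Delta U\|_2^2=-\int\nabla U_t:\nabla\Delta U
=-\int\big(\Delta(aA\nabla U)+\nabla F\big):\nabla\Delta U. \tag{17}
$$

Now $\nabla a=-(\theta/\alpha)w$ is a fixed linear function of $U$, and $|\nabla\rho|\le C|U|$. The product rule therefore gives

$$
\Delta(aA\nabla U)+\nabla F=aA\nabla\Delta U+\mathcal R,\qquad
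|\mathcal R|\le C\big(|U||\nabla^2U|+|\nabla U|^2+|\nabla U|+|U|^2\big).
$$

One integration by parts gives $\int|\nabla U|^4\le C\int|U||\nabla^2U||\nabla U|^2$. Hence $\big\||\nabla U|^2\big\|_2\le C\big\||U||\nabla^2U|\big\|_2$.

Define $s$ by $\frac1s=\frac12-\frac1p$. Since $p>N$, the Rellich–Ehrling inequality applies. With Hölder's inequality and (15), it gives, for every $\tau>0$,

$$
\|\mathcal R\|_2\le C(1+\|U\|_p)\|U\|_{W^{2,s}}\le\tau\|\nabla\Delta U\|_2+C_\tau\|U\|_2 .
$$

By Lemma 3 and (15), $aA\nabla\Delta U:\nabla\Delta U\ge C^{-1}|\nabla\Delta U|^2$. Insert these bounds in (17), take $\tau$ small, and use $\|\Delta U\|_2\le\|\nabla\Delta U\|_2$. We get

$$
\frac d{dt}\|\Delta U\|_2^2+C^{-1}\|\Delta U\|_2^2\le C\|U\|_2^2 .
$$

Together with (16), this proves $\|U\|_{H^2}\le Ce^{-t/C}$. The same bound follows for $u$ and $w$.

Finally, differentiating $\nabla\rho=\alpha^{-1}\rho^{2-\alpha}w$ twice gives

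$$
|\nabla\rho|+|\nabla^2\rho|+|\nabla^3\rho|\le C(1+|w|)^2\big(|w|+|\nabla w|+|\nabla^2w|\big).
$$

Since $H^2\subset L^\infty$, we obtain $\|\rho-\bar\rho\|_{H^3}\le Ce^{-t/C}$. So (5) holds on $[0,T^*)$, and therefore $T^*=\infty$.

This proves Theorem 1 for $\alpha<1$, and with it Theorem A. ∎

## 6. The endpoint $\alpha=1$, $\beta=0$

This section is not needed for Theorem A. By Section 5, it suffices to prove (15). By Proposition 5, only the density bounds are missing.

Here $w=\nabla\log\rho$ and $p=4$. Proposition 5 gives $\|\nabla\rho^{1/4}\|_4\le C$, so $\rho\le C$ by Morrey's inequality. Set $P_*(t)=0$ if $D(t)>\eta$, and $P_*(t)=\bar\rho^\gamma$ otherwise. The upper bound on $\rho$ and Lemma 4(b) give

$$
|P-P_*|\le CD^{1/2}\rho. \tag{18}
$$

For the lower bound, we repeat the moment estimate with an arbitrary exponent $r\ge4$. The function $D$ keeps its meaning, and constants below do not depend on $r$. Let

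$$
\delta_r=\frac\nu{2\sqrt r},\qquad U_r=(v,\delta_rw),\qquad X_r=1+\int\rho|U_r|^r .
$$

Write $G=\nabla U_r$ and $\nabla(|U_r|^{r-2}U_r)=|U_r|^{r-2}B$, where $B=G+(r-2)\Gamma$ and $e=U_r/|U_r|$. Then

$$
G:B=|G|^2+(r-2)|\Gamma|^2\ge|G|^2,\qquad |B|^2=|G|^2+r(r-2)|\Gamma|^2\le r\,G:B .
$$

Since $\theta=\beta=0$, we have $|A_{\delta_r}G-\nu G|\le\delta_r|G|$. Therefore

$$
A_{\delta_r}G:B\ge(\nu-\delta_r\sqrt r)\,G:B\ge\frac\nu{2r}|B|^2 .
$$

Multiply (7), with $\delta=\delta_r$, by $|U_r|^{r-2}U_r$ and integrate by parts. Using (18) and the inequalities of Young and Hölder, we get

$$
\frac1rX_r'\le\int\rho|U_r|^{r-2}\Big(CD^{1/2}|B|-\frac\nu{2r}|B|^2\Big)
\le CrD\int\rho|U_r|^{r-2}\le CrD\,X_r^{1-2/r}.
$$

Thus $(X_r^{2/r})'\le CrD$. Also $X_r(0)^{2/r}\le C$, because $v$ and $w$ are bounded at $t=0$. By (11), $X_r^{1/r}\le C\sqrt r$. It follows that

$$
\|\nabla\rho^{1/r}\|_4\le\|\nabla\rho^{1/r}\|_r=\frac1r\Big(\int\rho|w|^r\Big)^{1/r}\le\frac{X_r^{1/r}}{r\delta_r}\le C .
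$$

By Morrey's inequality there is $d>0$, independent of $r$ and $t$, such that $|\rho^{1/r}(x)-\rho^{1/r}(y)|\le\frac14$ whenever $|x-y|\le d$. So for every $r\ge4$,

$$
\rho(x)\ge2^{-r}\ \text{ and }\ |x-y|\le d\quad\Longrightarrow\quad\rho(y)\ge2^{-2r}.
$$

Choose $r_0\ge4$ with $\bar\rho\ge2^{-r_0}$, and start from a point where $\rho=\bar\rho$. Every point of $\mathbb T^N$ is reached in $n=\lceil1/d\rceil$ steps of length at most $d$. Hence $\rho\ge2^{-2^nr_0}$. This proves (15) and completes the proof of Theorem 1. ∎

## Appendix. Local existence and uniqueness

**Lemma 6.** *Under the assumptions of Theorem 1, problem (1)–(2) has a strong solution on an interval $[0,T]$. The time $T>0$ depends only on the parameters and an upper bound for $\|\rho_0\|_{H^3}+\|u_0\|_{H^2}+\|1/\rho_0\|_\infty$. Strong solutions are unique.*

*Proof.* Equation (8) follows from the continuity equation alone. So (1) is equivalent to the continuity equation together with (9). Put $\ell=\log\rho$ and $a(\ell)=e^{-\theta\ell}$, so that $w=\alpha a\nabla\ell$. For $Z=(\ell,v)$, the system becomes

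$$
Z_t-a(\ell)\mathcal LZ+(\operatorname{div}v,0)=f(Z),\qquad
\mathcal LZ=\big(c\alpha\Delta\ell,\ \nu\operatorname{div}(S_\beta\nabla v)\big), \tag{19}
$$

where

$$
f(Z)=\Big(c\alpha^2a|\nabla\ell|^2-v\cdot\nabla\ell,\ \ \nu(S_\beta\nabla v)w-(\nabla v)(v-cw)-\gamma e^{(\gamma-1)\ell}\nabla\ell\Big).
$$

Let $\mathcal H^j=H^{j+1}\times H^j$. For $T\le1$, let

$$
Y=C([0,T];\mathcal H^2)\cap L^2(0,T;\mathcal H^3)\cap H^1(0,T;\mathcal H^1),
$$

equipped with the sum of the three norms. By the Sobolev product and chain rules, strong solutions of (1) correspond exactly to solutions $Z\in Y$ of (19). The properties $\rho_t\in C([0,T];H^1)$ and $u_t\in C([0,T];L^2)$ are read off from the equations.

Since $N\le3$, multiplication by an $H^2$ function is bounded on $H^1$ and on $H^2$. Hence the maps $f:\mathcal H^2\to\mathcal H^1$ and $a:H^2\to H^2$ are Lipschitz on bounded sets.

*The linear problem.* The function $a_0=a(\ell_0)$ lies in $H^3$ and has a positive lower bound. Let $S$ be a constant positive definite operator, let $j\in\{2,3\}$, and consider

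$$
z_t=a_0\operatorname{div}(S\nabla z)+g=\operatorname{div}(a_0S\nabla z)-(S\nabla z)\nabla a_0+g .
$$

The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give, for multi-indices $|\iota|\le j$,

$$
\|\partial^\iota(a_0S\nabla z)-a_0S\nabla\partial^\iota z\|_2+\|(S\nabla z)\nabla a_0\|_{H^{j-1}}\le C\|z\|_{H^j}.
$$

Taking the $H^j$ scalar product of the equation with $z$, we get

$$
\frac d{dt}\|z\|_{H^j}^2+C^{-1}\|z\|_{H^{j+1}}^2\le C\|z\|_{H^j}^2+C\|g\|_{H^{j-1}}^2 .
$$

For $z(0)\in H^j$ and $g\in L^2(0,T;H^{j-1})$, Fourier–Galerkin approximation therefore gives a unique solution in $L^2(0,T;H^{j+1})\cap H^1(0,T;H^{j-1})$. This space is contained in $C([0,T];H^j)$.

Apply this first to the $v$ component with $j=2$, and then to the $\ell$ component with $j=3$. We find that the problem

$$
\tilde Z_t-a_0\mathcal L\tilde Z+(\operatorname{div}\tilde v,0)=g,\qquad\tilde Z(0)=Z_0,
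$$

has a unique solution in $Y$. It satisfies $\|\tilde Z\|_Y\le C_0\big(\|Z_0\|_{\mathcal H^2}+\|g\|_{L^2(0,T;\mathcal H^1)}\big)$, with $C_0$ independent of $T\le1$.

*The fixed point.* Let $K\ge C_0\|Z_0\|_{\mathcal H^2}+1$, and let

$$\mathcal B=\{Z\in Y:\ Z(0)=Z_0,\ \|Z\|_Y\le K\}.$$

This set is closed, and it contains the linear solution with $g=0$. For $Z\in\mathcal B$, let $\tilde Z$ be the linear solution with

$$
g=g(Z)=(a(\ell)-a_0)\mathcal LZ+f(Z).
$$

For $Z,Z^\sharp\in\mathcal B$, integration in time gives

$$
\sup_{t\le T}\|\ell-\ell_0\|_{H^2}\le\sqrt T\,K,\qquad \sup_{t\le T}\|\ell-\ell^\sharp\|_{H^2}\le\sqrt T\,\|Z-Z^\sharp\|_Y .
$$

Hence

$$
\|g(Z)\|_{L^2(0,T;\mathcal H^1)}\le C_K\sqrt T,\qquad
\|g(Z)-g(Z^\sharp)\|_{L^2(0,T;\mathcal H^1)}\le C_K\sqrt T\,\|Z-Z^\sharp\|_Y .
$$

If $C_0C_K\sqrt T\le\frac12$, then $Z\mapsto\tilde Z$ is a contraction of $\mathcal B$. Its fixed point solves (19).

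Any two strong solutions with the same data lie in $\mathcal B$ for some $K$, so they agree for a short time. Restarting this argument shows that they agree on their common interval of existence. ∎

## References

[BD] D. Bresch, B. Desjardins, *Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model*, Comm. Math. Phys. 238 (2003).

[BDZ] D. Bresch, B. Desjardins, E. Zatorska, *Two-velocity hydrodynamics in fluid mechanics: Part II. Existence of global κ-entropy solutions to the compressible Navier–Stokes systems with degenerate viscosities*, J. Math. Pures Appl. 104 (2015).

[BGL] D. Bresch, M. Gisclon, I. Lacroix-Violet, *On Navier–Stokes–Korteweg and Euler–Korteweg systems: application to quantum fluids models*, Arch. Ration. Mech. Anal. 233 (2019).

[CM] A. Cialdea, V. Maz'ya, *Criteria for the $L^p$-dissipativity of systems of second order differential equations*, arXiv:math/0602382.

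[DLP] M. Dindoš, J. Li, J. Pipher, *The $p$-ellipticity condition for second order elliptic systems and applications to the Lamé and homogenisation problems*, arXiv:2007.13190.

[GHMZ] Y. Gu, X. Huang, W. Meng, H. Zhou, *Global-in-time strong solutions for the 2D and 3D generalized compressible Navier–Stokes–Korteweg system with arbitrarily large initial data*, arXiv:2603.11762.

[HM] X. Huang, W. Meng, *On the large-time behavior of strong solutions to the generalized compressible Navier–Stokes–Korteweg system in 2D and 3D for arbitrarily large initial data*, arXiv:2608.10546.

[HMZ] X. Huang, W. Meng, X. Zhang, *Global regularity of the multi-dimensional compressible Navier–Stokes–Korteweg system with large initial data*, arXiv:2602.00455.

[HZ] X. Huang, H. Zhou, *Global strong solutions of the three-dimensional quantum Navier–Stokes–Poisson system with large initial data*, arXiv:2611.36980.

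[J] A. Jüngel, *Global weak solutions to compressible Navier–Stokes equations for quantum fluids*, SIAM J. Math. Anal. 42 (2010).

[LLZ] J. Li, B. Lü, H. Zhou, *Global strong solution to multi-dimensional compressible quantum Navier–Stokes equation in bounded domains with large initial data*, arXiv:2610.34394.
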